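\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The hypergraph Moore bound via spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Feige (2008) conjectured that a $k$-uniform hypergraph with $n$ vertices and $c_kn(n/\rho)^{k/2-1}$ hyperedges has an even cover of size $O_k(\rho\log n)$.
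This was proved in 2026 by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang, and independently by Schmidhuber and Hastings.
In both proofs, odd $k$ takes considerably more work than even $k$.
We give a short, self-contained proof for every $k\ge3$.
It applies the dimension count of Bandeira et al.\ to spanning forests in a Kikuchi graph whose vertices are multisets.
The odd case then comes down to one second moment estimate, with no pruning, no edge weights, and no case analysis.
\end{abstract}

\maketitle

\section{Introduction}

By the \emph{Moore bound}, in the form due to Alon, Hoory, and Linial~\cite{AHL}, an $n$-vertex graph of average degree $d>2$ has a cycle of length $O(\log_{d-1}n)$.
In a hypergraph, the role of a cycle is played by an \emph{even cover}: a nonempty set of hyperedges in which all degrees are even.
Feige~\cite{Feige} predicted how many hyperedges are needed to force a small one.

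\begin{conjecture}[Feige]\label{conj:feige}
For each $k\ge3$ there are $c_k,C_k>0$ with the following property.
If $n\ge k$, $1\le\rho\le n$, and a $k$-uniform hypergraph has $n$ vertices and
\begin{equation}\label{eq:density}
m\ge c_k\,n\left(\frac n\rho\right)^{\frac k2-1}
\end{equation}
hyperedges, then some even cover in it has at most $C_k\rho\log n$ hyperedges.
\end{conjecture}

In terms of linear algebra, an even cover is a dependency modulo $2$ among the indicator vectors $\1_E$ of the hyperedges.
Our proof produces dependencies over the integers, of the form
\begin{equation}\label{eq:relation}
\sum_E z_E\,u_E=0,\qquad\text{where $u_E\in\Z^n$, $\ u_E\equiv\1_E \pmod 2$, and the $z_E\in\Z$ are not all zero.}
\end{equation}
Whenever~\eqref{eq:relation} holds, \emph{the support of $z$ contains an even cover}: divide $z$ by the greatest common divisor of its entries, and take the hyperedges whose coefficient is then odd.

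The conjecture was proved in~\cite{BKNPW} and~\cite{SH}.
We give a simpler proof, which also recovers the explicit constants stated in~\cite{BKNPW} for even $k$.

\begin{theorem}[Hypergraph Moore bound]\label{thm:moore}
Conjecture~\ref{conj:feige} is true with $c_k=6^{k+2}$ and $C_k=10k$.
For even $k$, it is also true with $c_k=64$ and $C_k=4k$.
\end{theorem}

No outside result is used beyond basic linear algebra and the Cauchy--Schwarz inequality.
The construction for odd $k$ in Section~\ref{sec:odd} works for every $k$, so the separate construction for even $k$ serves only as a warm-up and to obtain the constants $64$ and $4k$.

\subsection{Related Work}
Naor and Verstra\"ete~\cite{NV} settled the case of even $k$ and bounded $\rho$.
Guruswami, Kothari, and Manohar~\cite{GKM} reached all $k$ and $\rho$ at the cost of a polylogarithmic factor in~\eqref{eq:density}, using the Kikuchi graphs of~\cite{WEM}.
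Hsieh, Kothari, and Mohanty~\cite{HKM}, and independently Munh\'a Correia and Sudakov, reduced this factor to $\log n$; see~\cite{HKMMS} for a further improvement when $k$ is odd.

The work closest to ours is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang~\cite{BKNPW}, who grow balls in a Kikuchi graph and bound their density by the polynomial method.
For odd $k$, they group the hyperedges into buckets with a common center, quoting a decomposition and a pruning estimate from~\cite{HKM}.
They handle large centers by a reduction to even uniformity.
For small centers, they thin the pruned graph until each bucket contributes a matching.

Schmidhuber and Hastings~\cite{SH} instead use the trace method, a lift of the Kikuchi graph, and an orientation of that lift given by Hall's theorem.
For odd $k$, they replace pruning by edge weights, whose total they bound by Cauchy--Schwarz.
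Their constants do not depend on $k$, and their cover has size $O(\rho\log(en/\rho))$.
Appendix~\ref{app:uniform}, which is not needed for Theorem~\ref{thm:moore}, obtains this stronger form from our argument in a few lines.

Three changes account for the simplification.
First, the dimension count of~\cite{BKNPW} only needs each bucket to contribute a \emph{forest}.
To find a large forest it is enough to count non-isolated vertices, so degrees never have to be controlled.
Second, the vertices of our Kikuchi graphs are \emph{multisets}.
An element can always be added to a multiset, so overlaps between hyperedges need no special treatment.
Third, we define a bucket as a \emph{minimal} family that is large for the size of its center.
This gives all the codegree bounds at once, and one calculation covers centers of every size.

\subsection*{Attribution and Use of AI}
The proof of Lemma~\ref{lem:main} is an adaptation of the ball growing, color palettes, and basis counting of~\cite{BKNPW}.
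Their count already passes through connected components, so the statement for forests is close to the surface there.
A count of the same kind appears in Pabbaraju's work on multiclass learning~\cite{Pab}, and the density bound for one-inclusion graphs in~\cite{HLW} is an ancestor of both.
Buckets, their size thresholds, and the use of two copies of the ground set come from~\cite{GKM,HKM}, and a maximal packing of buckets is used in~\cite{SH}.
Obtaining codegree bounds from an extremal choice is familiar from work on sunflowers~\cite{ALWZ}.
Multisets appear, as bosonic states, in Hastings's version of the Kikuchi method~\cite{Has}.
This note and its proofs were produced by an AI system.

\subsection*{Notation}
We write $H\subseteq\binom{[n]}k$ for the set of hyperedges, $m=|H|$, and $\1_A\in\Z^n$ for the indicator vector of $A\subseteq[n]$.
The set of multisets of size $\ell$ is
\[
\cM_\ell\coloneqq\{S\in\Z_{\ge0}^n: S_1+\dots+S_n=\ell\},\qquad |\cM_\ell|=\binom{n+\ell-1}{\ell}.
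\]
For $A\subseteq[n]$ and $S\in\cM_\ell$, the notation $A\subseteq S$ means that $S_v\ge1$ for all $v\in A$.
Graphs have no loops but may have parallel edges, and $\cE(\cA)$ is the set of edges with both ends in $\cA$.
Logarithms without a base are natural.

\section{Proof of Theorem~\ref{thm:moore} in the Even-Uniform Case}\label{sec:even}

The parity of $k$ is used only in Section~\ref{sec:even-cover}.
The rest of this section also serves the odd case.

\subsection{Proof Sketch}
Consider an edge-colored graph whose vertices are integer vectors.
A step from $S$ to $T$ has \emph{displacement} $T-S$, so the displacements along a closed walk sum to zero.
Call the closed walk \emph{balanced} if, for each color separately, the displacements of the steps of that color sum to zero.
Both cases of the theorem rest on the following Moore bound for unbalanced walks.

\begin{lemma}[Colored Moore bound]\label{lem:main}
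Let $L\ge1$ and $\beta>1$, and let $V\subseteq\Z_{\ge0}^d$ consist of vectors with coordinate sum $L$.
Let $G$ be an edge-colored graph on $V$ in which every color class is a forest.
If $G$ has more than $\beta L|V|$ edges, then it has an unbalanced closed walk of length at most $2\log_\beta|V|+3$.
\end{lemma}

We apply the lemma with $L=O_k(\rho)$ and $\log|V|=O_k(\rho\log n)$, to a graph in which an unbalanced walk gives a relation~\eqref{eq:relation}.
For even $k$, the colors are the hyperedges, and a step exchanges one half of a hyperedge for the other.
For odd $k$, the colors are the buckets, and a step uses two hyperedges from one bucket.
The lemma itself is proved in Section~\ref{sec:polynomial}.

\subsection{Large $\rho$ Case}\label{sec:large}
Suppose that $\rho>n/(2k)$.
By~\eqref{eq:density} there are at least $n+1$ hyperedges, and any $n+1$ vectors in $\F_2^n$ are dependent.
This gives an even cover of size at most $n+1\le 2n\log n\le4k\rho\log n$.

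For the rest of the proof we assume $\rho\le n/(2k)$, and set
\[
\ell\coloneqq\lfloor k\rho\rfloor,\qquad p\coloneqq\frac\ell n,\qquad N\coloneqq|\cM_\ell|\le n^\ell .
\]
These parameters satisfy
\begin{equation}\label{eq:parameters}
k\le\ell\le\frac n2,\qquad \ell\ge(k-1)\rho,\qquad \max\{3,\log N\}\le k\rho\log n.
\end{equation}

\subsection{Random Multisets}
A random element of $\cM_\ell$ behaves much like a random set of density $p$.

\begin{proposition}\label{prop:random}
If $S$ is uniform in $\cM_\ell$ and $A,A'\subseteq[n]$ have size at most $k/2$, then
\[
\Prob(A\subseteq S)\ge(p/3)^{|A|}\qquad\text{and}\qquad\Prob(A'\subseteq S\mid A\subseteq S)\le p^{|A'\setminus A|}.
\]
\end{proposition}

\begin{proof}
For any set $D$ of size at most $\ell$, subtracting $\1_D$ is a bijection from $\{S\in\cM_\ell:D\subseteq S\}$ to $\cM_{\ell-|D|}$.
Hence
\[
\Prob(D\subseteq S)=\prod_{j=0}^{|D|-1}\frac{\ell-j}{n+\ell-j-1}.
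\]
Every factor is at most $p$.
By~\eqref{eq:parameters}, the factors with $j<k/2$ are at least $(\ell/2)/(3n/2)=p/3$.
Now take $D=A$ and $D=A\cup A'$.
\end{proof}

\subsection{From Unbalanced Walks to Even Covers}\label{sec:even-cover}

\begin{proof}[Proof of Theorem~\ref{thm:moore} for even $k$, given Lemma~\ref{lem:main}]
Let $k\ge4$ be even, and assume~\eqref{eq:density} with $c_k=64$.
Split each hyperedge into two equal halves $E=E'\sqcup E''$, and put $u_E\coloneqq\1_{E''}-\1_{E'}$.
For every $E\in H$ and $S\in\cM_\ell$ with $E'\subseteq S$, join $S$ to $S+u_E\in\cM_\ell$ by an edge of color $E$.
Each color class is a disjoint union of paths.
Since $p/3\ge\rho/n$ by~\eqref{eq:parameters}, Proposition~\ref{prop:random} shows that the number of edges is at least
\[
m\,(p/3)^{k/2}N\ge64n\cdot\frac p3\cdot N>e\ell N.
\]
Lemma~\ref{lem:main}, with $L=\ell$ and $\beta=e$, gives an unbalanced closed walk of length at most $2\log N+3\le4k\rho\log n$.
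Let $z_E$ count its steps of color $E$, with sign $\pm1$ according to whether the displacement is $\pm u_E$.
Then $\sum_Ez_Eu_E=0$ because the walk is closed, and $z\ne0$ because it is unbalanced.
This is a relation~\eqref{eq:relation} with at most $4k\rho\log n$ nonzero coefficients.
\end{proof}

\subsection{Unbalanced Walks via the Polynomial Method}\label{sec:polynomial}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We first find a dense ball of small radius.
Take a minimal set $\cW\subseteq V$ with $|\cE(\cW)|>\beta L|\cW|$.
By minimality, every nonempty $\cA\subseteq\cW$ meets more than $\beta L|\cA|$ edges of $G[\cW]$.
Fix $O\in\cW$, and let $\cA_j$ be the ball of radius $j$ around $O$ in $G[\cW]$.
Let $r\ge1$ be the first index with $|\cA_r|\le\beta|\cA_{r-1}|$.
Then $\beta^{r-1}\le|\cA_{r-1}|\le|V|$, so $2r+1\le2\log_\beta|V|+3$.
All edges of $G[\cW]$ that meet $\cA_{r-1}$ lie inside $\cA\coloneqq\cA_r$, so
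\begin{equation}\label{eq:dense}
|\cE(\cA)|>\beta L|\cA_{r-1}|\ge L|\cA|.
\end{equation}

Suppose that all closed walks of length at most $2r+1$ are balanced.
For each $T\in\cA$, fix a walk of length at most $r$ from $O$ to $T$, and let $\phi_c(T)\in\Z^d$ be the total displacement of its steps of color $c$.
Thus
\begin{equation}\label{eq:sum}
T=O+\sum_c\phi_c(T).
\end{equation}
If $S,T\in\cA$ are joined by an edge whose color is not $c$, then $\phi_c(S)=\phi_c(T)$, because this edge and the two fixed walks form a balanced closed walk.

For $S\in\cA$, the function $T\mapsto\prod_{v=1}^d\binom{T_v}{S_v}$ is a polynomial of degree $L$.
It equals $1$ at $S$, and it vanishes at every other $T\in\cA$, since such a $T$ has $T_v<S_v$ for some $v$.
Substituting~\eqref{eq:sum} and expanding, we see that the space of functions $\cA\to\Q$ is spanned by products of at most $L$ coordinates of the maps $\phi_c$.
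Choose a basis consisting of $|\cA|$ such products.
Each of them involves at most $L$ colors.

Let $\cE_c$ be the set of edges of color $c$ inside $\cA$.
It is a forest, so it divides $\cA$ into $|\cA|-|\cE_c|$ components.
The basis elements that do not involve $c$ are linearly independent and constant on each component, so there are at most $|\cA|-|\cE_c|$ of them.
Hence at least $|\cE_c|$ basis elements involve $c$.
Summing over $c$ gives $|\cE(\cA)|\le L|\cA|$, which contradicts~\eqref{eq:dense}.
\end{proof}

\section{Proof of Theorem~\ref{thm:moore} in the Odd-Uniform Case}\label{sec:odd}

In this section $k\ge3$ may have either parity, and $\ell,p,N$ are as in Section~\ref{sec:large}.

\subsection{Decomposition into Buckets}

\begin{definition}
A family $B\subseteq H$ is \emph{heavy} if some nonempty set $U$ lies in all of its members and
\begin{equation}\label{eq:heavy}
|B|\ge1+p^{|U|-k/2}.
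\end{equation}
A \emph{bucket} is an inclusion-minimal heavy family.
For each bucket we fix one such $U$ and call it the \emph{center}.
\end{definition}

In a bucket $B$, every nonempty $W\subseteq[n]$ satisfies
\begin{equation}\label{eq:codegree}
|\{E\in B:W\subseteq E\}|<2+p^{|W|-k/2}.
\end{equation}
Otherwise, the members of $B$ containing $W$, with one of them left out, would form a heavy proper subfamily.

Fix a maximal collection of pairwise disjoint buckets; from now on, only these buckets are used.
The hyperedges outside them contain no heavy family, so each vertex lies in fewer than $1+p^{1-k/2}\le2p^{1-k/2}$ of those hyperedges.
Summing over the vertices shows that
\begin{equation}\label{eq:leftover}
\text{at most $np^{1-k/2}$ hyperedges lie outside the buckets.}
\end{equation}

\subsection{One Forest per Bucket}
Let $B$ be a bucket with center $U$, and let $i\coloneqq|U|$.
Split each $E\in B$ as $E=U\sqcup E'\sqcup E''$, where $|E'|=a\coloneqq\lfloor\frac{k-i}2\rfloor$ and $|E''|=b\coloneqq\lceil\frac{k-i}2\rceil$.
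Since $i\ge1$,
\begin{equation}\label{eq:halves}
\frac k2-i\le a\le b\le\frac k2 .
\end{equation}
Put $w_E\coloneqq(\1_{E'},-\1_{E''})\in\Z^{2n}$, and define a graph $K_B$ on $\cM_\ell\times\cM_\ell$ as follows.
Whenever $E,F\in B$ are distinct, $E'\subseteq S$, and $F''\subseteq T$, join $(S,T)$ to
\[
(S,T)+w_F-w_E=(S-\1_{E'}+\1_{F'},\ T-\1_{F''}+\1_{E''}).
\]
This point lies in $\cM_\ell\times\cM_\ell$, and it differs from $(S,T)$ because $E\ne F$.

\begin{lemma}[Large forest]\label{lem:forest}
The graph $K_B$ contains a forest with at least $\dfrac{|B|\,p^{k/2}}{3\cdot6^k}\,N^2$ edges.
\end{lemma}

\begin{proof}
Let $S,T\in\cM_\ell$ be independent and uniform.
Let $X$ count the ordered pairs of distinct $E,F\in B$ with $E'\subseteq S$ and $F''\subseteq T$, so that $(S,T)$ is not isolated when $X>0$.
By Proposition~\ref{prop:random} and~\eqref{eq:heavy},
\[
\Ex X\ge|B|\,(|B|-1)\,(p/3)^{k-i}\ge3^{1-k}\,|B|\,p^{k/2}.
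\]

We have $X\le YZ$, where $Y\coloneqq|\{D\in B:D'\subseteq S\}|$ and $Z\coloneqq|\{D\in B:D''\subseteq T\}|$.
Fix $E\in B$, and group the $D\in B$ according to $W=D'\cap E'$.
Each $D$ in the group of $W$ contains $U\cup W$.
Proposition~\ref{prop:random}, \eqref{eq:codegree}, and~\eqref{eq:halves} therefore give
\[
\Ex[Y\mid E'\subseteq S]\le\sum_{W\subseteq E'}\bigl(2+p^{i+|W|-k/2}\bigr)p^{a-|W|}\le2^a\bigl(2+p^{i+a-k/2}\bigr)\le3\cdot2^a.
\]
In the same way, $\Ex[Z\mid F''\subseteq T]\le3\cdot2^b$ for every $F\in B$.
Expanding $X$ as a sum over pairs and using the independence of $S$ and $T$, we get
\[
\Ex[X^2]\le\Ex[XYZ]\le9\cdot2^{a+b}\,\Ex X\le9\cdot2^{k-1}\,\Ex X.
\]
By Cauchy--Schwarz,
\[
\Prob(X>0)\ge\frac{(\Ex X)^2}{\Ex[X^2]}\ge\frac{|B|\,p^{k/2}}{9\cdot6^{k-1}}.
\]
A component with $s\ge2$ vertices has a spanning tree with $s-1\ge s/2$ edges.
So a spanning forest of $K_B$ has at least $\frac12\Prob(X>0)N^2$ edges, as required.
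\end{proof}

\subsection{Applying the Colored Moore Bound}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:moore} for all $k$]
Assume~\eqref{eq:density} with $c_k=6^{k+2}$.
Since $p\ge\rho/n$, we have $m\ge6^{k+2}np^{1-k/2}$, so by~\eqref{eq:leftover} the buckets contain at least $m/2$ hyperedges.
Let $G$ be the union of the forests from Lemma~\ref{lem:forest}, each colored by its bucket, with parallel edges of different colors kept separate.
The number of edges of $G$ is at least
\begin{equation}\label{eq:edges}
6^{-k-1}\,m\,p^{k/2}N^2,
\end{equation}
which is at least $6\ell N^2>2e\ell N^2$.
Lemma~\ref{lem:main}, with $L=2\ell$ and $\beta=e$, gives an unbalanced closed walk of length $q\le4\log N+3$.

A step of color $B$, in either direction, has displacement $w_F-w_E$ for some $E,F\in B$.
Starting from $z=0\in\Z^H$, add $1$ to $z_F$ and subtract $1$ from $z_E$ for each step.
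Since the buckets are disjoint, the steps of color $B$ have total displacement $\sum_{E\in B}z_Ew_E$.
The walk is unbalanced, so $z\ne0$.
It is closed, so $\sum_Ez_E\1_{E'}=\sum_Ez_E\1_{E''}=0$.
The centers cancel as well, because $\sum_{E\in B}z_E=0$ for every bucket $B$.
Therefore
\[
\sum_Ez_E\1_E=0 .
\]
This is a relation~\eqref{eq:relation}, so $H$ has an even cover of size at most $2q\le8\log N+6\le10k\rho\log n$.
\end{proof}

\appendix

\section{Constants Independent of $k$}\label{app:uniform}

A different choice of $\beta$ gives the form of the theorem proved in~\cite{SH}.

\begin{proposition}
There is an absolute constant $C$ such that, for $n\ge k\ge3$ and $1\le\rho\le n$, every $k$-uniform hypergraph with $n$ vertices and $m\ge Cn(n/\rho)^{k/2-1}$ hyperedges has an even cover of size at most $14\rho\log(en/\rho)$.
\end{proposition}

\begin{proof}
Choose $C>4$ so that $C(k-1)^{k/2-1}>2e^k6^{k+1}$ for every $k\ge3$.

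If $\rho\le n/(2k)$, then $\ell\ge(k-1)\rho$ gives $m>2e^k6^{k+1}np^{1-k/2}$.
By~\eqref{eq:edges}, the graph $G$ of Section~\ref{sec:finish} has more than $2e^k\ell N^2$ edges, so we may run the same argument with $\beta=e^k$.
The cover has size at most $\frac8k\log N+6$, and this suffices because $N\le(3en/(2\ell))^\ell\le(en/\rho)^{k\rho}$.

If $n/(2k)<\rho\le n/4$, then $m>2^kn$.
For $t=\lceil n/k\rceil$ we have $\binom mt\ge(m/t)^t>2^n$, so two different sets of $t$ hyperedges have the same sum in $\F_2^n$.
Their symmetric difference is an even cover of size at most $2t\le6\rho$.

If $\rho>n/4$, then linear dependence in $\F_2^n$ gives an even cover of size at most $n+1\le5\rho$.
\end{proof}

\end{document}
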